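\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}

\title{Complexity of Dehn fillings along boundary slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dehn filling decreases the volume of a cusped hyperbolic $3$-manifold, but it can increase its Matveev complexity by an arbitrary amount. We show that the increase is universally bounded for toroidal fillings: if $N$ has one cusp and $N(\alpha)$ contains an incompressible torus, then $c(N(\alpha))\leqslant c(N)+6$. The best possible constant is $5$ or $6$. More generally, filling along the boundary of an essential surface of genus $g$ which is neither a fibre nor a semi-fibre increases complexity by less than $20g$, however many boundary components the surface has. The linear dependence on $g$ is optimal. For a separating torus the estimate is realized by an assembling along that torus, which constrains the toroidal bricks in the theory of Martelli and Petronio.
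\end{abstract}

\tableofcontents

\section*{Introduction}

The complexity $c(M)$ of a $3$-manifold is the least number of vertices of a simple spine~\cite{Mat}. For a cusped hyperbolic manifold it is the least number of tetrahedra in an ideal triangulation, and for a closed irreducible one it is, with three exceptions, the least number of tetrahedra in a triangulation. Dehn filling leads from the first class to the second, and this paper studies its effect on $c$.

The general method for bounding the complexity of a filling $N(\alpha)$ is to mark $\partial N$ with a $\theta$-graph and attach a layered solid torus; see \cite{MP} and \cite{JRST2}. One pays first for drawing the marking on the spine of $N$, and then for each flip needed to reach $\alpha$. The method gives no universal bound on either cost, and indeed $c(N(\alpha))$ is unbounded already for fixed $N$. Martelli and Petronio~\cite{MP} found that this method is wasteful on the non-hyperbolic fillings of their hyperbolic bricks. This fact underlies their estimates for Seifert manifolds and torus bundles, and they checked it case by case, using the classification of the exceptional surgeries on the three-component chain link.

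We prove that reducible and toroidal fillings are cheap for \emph{every} one-cusped hyperbolic manifold. The former decrease complexity, and the latter increase it by at most $6$. Behind this is an estimate for fillings along the boundary of an essential surface, in which the error depends on the genus alone. We know of no earlier estimate whose error is independent of $N$. Other recent work bounds $c$ from below, up to a factor~\cite{LP} or exactly on special families~\cite{JRT,HS}.

Here is the idea. We spin the surface into normal position in a minimal ideal triangulation and cut along it. The cut removes one vertex of the spine for each tetrahedron containing normal squares, and in the cut manifold the Dehn filling costs nothing. To glue back we must insert walls on the two sides of the surface. The obvious choice of walls costs one vertex for each \emph{square}, and squares can be far more numerous than tetrahedra. The main point of the paper is that the walls can be chosen so that each family of parallel squares is paid for only once. The gain and the loss then cancel up to a multiple of the genus.

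Several ingredients are borrowed. Cutting spines along normal surfaces is due to Matveev~\cite{Mat}, and is closely related to the crushing of Jaco and Rubinstein. Our walls are the spine version of their inflations~\cite{JRinfl}. Spinning is Thurston's idea, and existence theorems were proved by Walsh~\cite{Wal} and by Kang and Rubinstein~\cite{KR}. We also use tree--cotree decompositions of surface graphs~\cite{Epp}. The way we glue back in higher genus is modelled on the triangulations of a surface times an interval in~\cite{JJST}.

\medskip

All the results are stated in Section~\ref{statements}. Section~\ref{cutting} describes the cut, and Section~\ref{spinning} provides spun normal surfaces in minimal triangulations. Section~\ref{arrows} contains the main combinatorial argument, which is turned into a spine in Section~\ref{spines}. Section~\ref{tori} treats fibres and completes the toroidal case, and Section~\ref{examples} gives the examples.

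\section{Complexity estimates}\label{statements}

\paragraph{Terminology}
Our $3$-manifolds are orientable. A polyhedron is \emph{simple} if the link of each point embeds in the $1$-skeleton of the tetrahedron, and a point is a \emph{vertex} if its link is this whole graph. For compact $X$, the number $c(X)$ is the least number of vertices of a simple polyhedron in $X$ whose complement consists of a collar of $\partial X$ and some open balls. It is additive under connected sum and vanishes on $S^2\times S^1$ and $\mathbb{RP}^3$. For this, and for the relation with triangulations recalled above, see~\cite{Mat}.

The letter $N$ always denotes a compact manifold, bounded by one or more tori, whose interior is hyperbolic of finite volume. An \emph{essential surface} $S\subset N$ is a connected, orientable, properly embedded, $\pi_1$-injective surface with $\chi(S)<0$. It is \emph{strict} if it is neither a fibre of a fibration over $S^1$ nor a \emph{semi-fibre}, that is, a surface splitting the manifold into two twisted $I$-bundles. By work of Thurston and Bonahon~\cite{Bon}, $S$ is strict if and only if $\pi_1(S)$ is geometrically finite.

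\paragraph{Reducible and toroidal fillings}

\begin{teo}\label{main}
Let $N$ have one cusp and let $\alpha$ be a slope on $\partial N$.
\begin{itemize}
\item If $N(\alpha)$ is reducible then $c(N(\alpha))\leqslant c(N)-1$.
\item If $N(\alpha)$ contains an incompressible torus then $c(N(\alpha))\leqslant c(N)+6$.
\end{itemize}
\end{teo}

\paragraph{Surfaces of any genus}
Set $\kappa(0)=-1$, $\kappa(1)=6$, and $\kappa(g)=20g-8$ for $g\geqslant2$.

\begin{teo}\label{genus}
Let $S\subset N$ be a strict essential surface of genus $g$ meeting every component of $\partial N$. Let $M$ be the closed manifold obtained by filling along the slopes of $\partial S$, and let $F\subset M$ be obtained by capping off $S$ with meridian discs. Assume that $N$ has one cusp, or that $F$ is $\pi_1$-injective in $M$. Then
$$c(M)\leqslant c(N)+\kappa(g).$$
\end{teo}

The error does not depend on the number of cusps either. Read backwards, the theorem limits what can be gained by drilling.

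\begin{cor}\label{links}
Let $M$ be closed and irreducible, and let $F\subset M$ be an orientable incompressible surface of genus $g\geqslant1$ which is neither a fibre nor a semi-fibre. If $N$ is the exterior of a hyperbolic link in $M$, no component of which can be isotoped off $F$, then $c(N)\geqslant c(M)-\kappa(g)$.
\end{cor}

\paragraph{Assemblings and bricks}
We recall some notions from \cite{MP9,MP}. A \emph{marking} of a torus is an embedded $\theta$-graph whose complement is a disc. If $\partial X$ is a torus marked by $\theta$, then $c(X,\theta)$ is the least number of vertices of a polyhedron $P\subset X$ such that $P\cap\partial X=\theta$ and $P\cup\partial X$ is simple with an open ball as complement. Gluing two such manifolds so as to match the markings gives $c(M)\leqslant c(M_1,\theta)+c(M_2,\theta)$. If the pieces are irreducible and equality holds, the assembling is \emph{sharp}. A \emph{brick} admits no sharp splitting. Martelli and Petronio~\cite{MP} raised the question whether toroidal bricks exist.

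\begin{teo}\label{split}
Let $N$ have one cusp and let $M=N(\alpha)$ be irreducible. If an incompressible torus splits $M$ into $M_1$ and $M_2$, then it has a marking $\theta$ such that
$$c(M_1,\theta)+c(M_2,\theta)\leqslant c(N)+6.$$
\end{teo}

\begin{cor}\label{bricks}
Let $M$ be a closed brick. Suppose that $M$ contains a hyperbolic knot whose exterior has complexity at most $c(M)-6$. Then $M$ contains no separating incompressible torus. This applies in particular if a minimal one-vertex triangulation of $M$ has an edge which is a hyperbolic knot and lies in at least six distinct tetrahedra.
\end{cor}

\paragraph{Accuracy and scope}

\begin{prop}\label{sharp}
The constant $6$ in Theorem~\ref{main} cannot be replaced by $4$. Moreover, there are a constant $C$ and, for every odd $g$, a one-cusped example as in Theorem~\ref{genus} with $c(M)\geqslant c(N)+\frac32g-C$.
\end{prop}

We obtain no such estimate for general lens space or small Seifert fillings, nor for fibres of genus at least $2$. Corollary~\ref{bricks} falls short of deciding whether toroidal bricks exist, and we do not settle the conjecture of~\cite{MP} on the complexity of Seifert manifolds.

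\section{Cutting along normal surfaces}\label{cutting}

Fix an ideal triangulation $\calT$ of $N$ with $n=c(N)$ tetrahedra.

\paragraph{Tiles and slabs}
Thickening the edges and then the faces of $\calT$, we divide the interior of $N$ into \emph{edge handles}, \emph{face handles}, and one \emph{core} for each tetrahedron. A normal surface meets these in discs, which we call \emph{tiles}. So there are edge tiles and face tiles, and in the cores there are \emph{triangles} and \emph{squares}. At most three tiles meet at a point, so a union of tiles is a subsurface. The region of a handle or core between two consecutive parallel tiles is a \emph{slab}. We view it as a horizontal disc times a vertical interval.

Call a normal surface \emph{complete} if it has finitely many squares and, at each corner of each tetrahedron, infinitely many triangles converging to the ideal vertex. A closed normal surface is made complete by adding vertex-linking tori.

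\paragraph{The spine of the cut manifold}
Let $\Sigma$ be complete and two-sided, and let $q$ be the number of tetrahedra containing squares. Let $W$ be the interior of $N$ cut along $\Sigma$. Besides slabs, $W$ has the following pieces:
\begin{itemize}
\item one central piece in each face handle, bounded by three tiles;
\item one central piece in each core without squares, bounded by four triangles;
\item two \emph{wedges} in each core with squares, each bounded by a square and two triangles.
\end{itemize}
In each slab take the middle disc. In each wedge, and in the central piece of each face handle, take a tripod times an interval separating the three tiles. In each remaining piece take the cone on the $1$-skeleton of a tetrahedron, separating the four triangles. As in~\cite{Mat}, these fit together to give:

\begin{lemma}\label{cut}
There is a simple polyhedron $Q\subset W$ with $n-q$ vertices such that $W$ is the mapping cylinder of a map $r:\partial W\to Q$. On a slab $r$ is the vertical projection.
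\end{lemma}

\paragraph{Closed surfaces}
The following is our only use of the minimality of $\calT$.

\begin{lemma}\label{efficient}
A closed connected normal surface $U$ with $\chi(U)\geqslant0$ is a vertex link or a compressible torus.
\end{lemma}

\begin{proof}
The manifold $N$ contains no projective plane or Klein bottle. So a counterexample would be a sphere or a boundary-parallel torus, and it would contain a square. One component of $N$ cut along $U$ would be $N$, or $N$ minus a ball. Lemma~\ref{cut} would then give $c(N)<n$.
\end{proof}

\section{Spinning in a minimal triangulation}\label{spinning}

The next statement is proved in~\cite{Wal} for triangulations with homotopically essential edges, and in~\cite{KR} for $1$-efficient ones. We cannot assume either property of $\calT$, so we give a proof.

\begin{prop}\label{spun}
Let $S\subset N$ be a strict essential surface meeting every boundary torus. There are a complete normal surface $\Sigma$ and a copy $N'$ of $N$, obtained by removing product neighbourhoods of the cusps, such that $\Sigma\cap N'$ is isotopic to $S$ and $\Sigma$ is a product outside $N'$.
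\end{prop}

\paragraph{Normal surfaces with fixed boundary}
View $N$ as a union of truncated tetrahedra, and make $\partial S$ a normal curve system. The \emph{weight} of a surface is the number of its intersections with the edges of $\calT$. The usual normalization, performed relative to the boundary and without increasing weight, makes an essential surface meet each truncated tetrahedron in discs that cross each edge at most once. The discs missing $\partial N$ are triangles and squares. We call the others \emph{boundary discs}. As the boundary is fixed, there are only finitely many possible collections of them.

Give each tile area $1$, uniformly spread and in the same way on parallel tiles. A normal surface is \emph{minimal} if it lexicographically minimizes (weight, area) among the normal surfaces isotopic to it relative to the boundary. It then has least weight among all such surfaces, normal or not. The following lemma and its proof adapt a theorem of Jaco and Oertel~\cite{JO}.

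\begin{lemma}\label{JO}
If a minimal essential surface $S$ with non-empty boundary is a Haken sum $A+U$, where $U$ is a normal torus, then $U$ is incompressible.
\end{lemma}

\begin{proof}
Place $A$ and $U$ so that they are disjoint in the cores, and cross only between parallel tiles. The regular exchange along a circle of $A\cap U$ leaves an \emph{exchange annulus} $E$ with $E\cap S=\partial E$. It is a union of vertical intervals of slabs, it misses the edges of $\calT$, and it meets some slab of an edge handle.

Suppose $U$ is compressible. Take a smallest subfamily $\calE$ of the exchange annuli such that undoing the exchanges in $\calE$ turns $S$ into two embedded surfaces, one of which is a compressible torus. Call these $A$ and $U$ again. The family $\calE$ is not empty, and its boundary cuts $S$ into \emph{patches}.

For $E\in\calE$, choose an edge slab that it meets, and consider the component of this slab minus $E$ which contains the segment of the edge. A side of $E$ adjacent to this component will be called \emph{heavy}. The two sheets of $S$ leaving $E$ on a heavy side both meet the edge. If a surface contains these two sheets joined by $E$, its weight can be reduced across a bigon.

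\emph{Claim 1: There is no annulus $X\subset S$ with $\partial X=\partial E$, $E\in\calE$, such that $(S\setminus X)\cup E$ is isotopic to $S$ relative to the boundary.}
If the two ends of $X$ leave $E$ on opposite sides, the new surface becomes normal once $E$ is tilted. It has less area than $S$ and no more weight. If they leave on the same side, either this side is heavy and $X$ has positive weight, or the other side is heavy and the new surface has a bigon. Each case contradicts minimality.

\emph{Claim 2: No patch is a disc.}
Let $D$ be a disc patch of least area, with $\partial D\subset\partial E$. The other curve of $\partial E$ bounds a disc $D'\subset S$. By Claim 1 and irreducibility $D'$ does not contain $D$, so the two are disjoint. Replacing either disc by $E$ and a parallel copy of the other gives a surface isotopic to $S$. So $D$ and $D'$ have equal weight. If they left $E$ on opposite sides, one of the two new surfaces would have a bigon. Hence they leave on the same side, both new surfaces are normal, and $D$ and $D'$ have equal area. Since $D'$ contains a disc patch, it is itself a patch. Dropping $E$ from $\calE$ now swaps $D$ and $D'$ between $A$ and $U$. The torus remains compressible, against the choice of $\calE$.

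\emph{Conclusion.}
By Claim 2 the circles of $A\cap U$ are non-trivial in $N$, and all patches are $\pi_1$-injective. So $U$ bounds a solid torus, and the patches of $A$ inside it are boundary-parallel annuli. An outermost one, $X$, is parallel to a patch $X'$ of $U$. If the exchanges join $X$ to $X'$ along both their common circles, then $S$ has a closed component. If they do so along exactly one, then $X\cup X'$ violates Claim 1. If along neither, dropping the two annuli from $\calE$ swaps $X$ and $X'$, again against the choice of $\calE$.
\end{proof}

\paragraph{Twisting along the boundary}

\begin{proof}[Proof of \ref{spun}]
On each boundary torus choose a curve $\lambda$ meeting the slope of $\partial S$ once. Let $\tau$ be the homeomorphism supported in a collar of $\partial N$ which makes one full twist in the direction $\lambda$ along each torus. For $w\in\Z$ let $S_w$ be a minimal normal surface isotopic to $\tau^w(S)$ relative to the boundary.

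Take a basepoint on any component of $\partial S$ and put $G=\pi_1(S)$. Then $\pi_1(S_w)=\lambda^wG\lambda^{-w}$, for a suitable orientation of $\lambda$. \emph{These subgroups are pairwise distinct.} Indeed $G$ is non-elementary and geometrically finite, so it has finite index in its normalizer. And $G$ contains no non-trivial power of $\lambda$, for otherwise this free group would contain $\Z^2$.

By Dickson's lemma, an infinite subsequence $S_0,S_1,\ldots$ of these surfaces (renumbered) has the same boundary discs and non-decreasing numbers of triangles and squares of each type. The difference $S_j-S_0$ satisfies the matching equations, so it is a closed normal surface, and it has Euler characteristic $0$. By Lemma~\ref{efficient} its components are tori. Each is a summand of $S_j$, so it is a vertex link by Lemmas~\ref{JO} and~\ref{efficient}. After passing to a further subsequence, the multiplicity of each link is constant or tends to infinity. In the second case call the cusp \emph{growing}.

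At a growing cusp every corner contains a triangle, so the boundary discs there are confined to the corners. Number the triangles at each corner starting from the centre of the tetrahedron. Adding a link amounts to adding one triangle at the end of each such list, and one point at each corresponding end of an edge. It does not change how the earlier triangles and the squares are glued. So the $S_j$ converge to a surface $\Sigma$, which contains all their triangles and squares and has infinitely many triangles at the corners of the growing cusps.

Far out in a growing cusp $T^2\times[0,\infty)$, the surface $\Sigma$ consists of triangles and has the form $\{(x,t):t\equiv f(x)\bmod 1\}$ for some $f:T^2\to\mathbb R/\Z$; compare~\cite{Til}. If $f$ were null-homotopic, $S_j$ would have a torus component for large $j$. So we can choose the product structure on a neighbourhood of the cusp so that $\Sigma$ is a system of essential curves times a ray.

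For large $j$, the surface $S_j$ agrees with $\Sigma$ outside these neighbourhoods. Inside them its pieces are $\pi_1$-injective with essential boundary, hence annuli. Such an annulus must meet $\partial N$, for otherwise it would be made of triangles and would lie in $\Sigma$. It cannot have both ends on $\partial N$, since $S_j$ is connected. So $S_j$ is obtained from the compact part of $\Sigma$ by adding collars. If some cusp were not growing, the groups $\pi_1(S_j)$ based at it would coincide for large $j$. Hence all cusps are growing, and $\Sigma$ is as required.
\end{proof}

\section{Arrows on a spun surface}\label{arrows}

Let $\Sigma$ be given by Proposition~\ref{spun}. Adding a point at each of its ends we get a closed surface, which we identify with $F$. Fix a transverse orientation of $\Sigma$.

\paragraph{Arrows and states}
We give each tile an \emph{arrow}, pointing to one of its two sides.
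\begin{itemize}
\item A triangle or a face tile points towards the ideal vertex that it cuts off.
\item Orient each edge of $\calT$. An edge tile points backwards if all the core tiles around it are triangles pointing backwards, and forwards otherwise. The backward tiles thus form an initial segment of the edge.
\item The $m\geqslant1$ squares in a tetrahedron determine $m+1$ consecutive \emph{gaps}: a wedge, $m-1$ slabs, and another wedge. We choose one gap as the \emph{sink}, and all $m$ squares point towards it.
\end{itemize}
A choice of sinks is a \emph{state}. Only the arrows of the squares depend on it. The \emph{depth} of a square is the number of squares between it and the sink. The definitions give at once:
\begin{quote}
$(*)$ Unless a tile is a square of depth $0$, it points into a slab, and the opposite tile of this slab points out of it.
\end{quote}

\paragraph{Colours, clusters and circuits}
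A tile has \emph{colour} $+$ if its arrow agrees with the transverse orientation, and colour $-$ otherwise. Far out in the cusps all arrows point outwards, so each end of $\Sigma$ has a single colour. We give this colour to the added point too.

An \emph{$\varepsilon$-cluster} is a component, in $F$, of the union of the tiles of colour $\varepsilon$ other than squares. The clusters are finitely many compact subsurfaces, and they do not depend on the state.

Suppose a square separates the ideal vertices $0,1$ from $2,3$. The adjacent face tiles in the faces $023$ and $123$ point towards the edge $01$, and the other two point towards the edge $23$. So the boundary of a square consists of four arcs, its \emph{sides}, lying alternately on $+$clusters and $-$clusters. Each side contains the contact with one face tile.

Let $\Gamma^\varepsilon$ be the graph whose nodes are the $\varepsilon$-clusters, with one edge for each square, joining the clusters on its two $\varepsilon$-sides. Let $\Lambda^\varepsilon\subset\Gamma^\varepsilon$ consist of all the nodes and of the squares of colour $\varepsilon$.

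A \emph{circuit} is a simple closed curve in $\Sigma$ which lies in the interior of the union of the tiles of one colour $\varepsilon$, and meets each square in at most one arc, joining the two $\varepsilon$-sides. If a circuit $\gamma$ meets no square of depth $0$, then by $(*)$ we can push it across the slabs in the direction of the arrows. Adjacent tiles go to adjacent tiles, their arrows still agree, and distinct points have distinct images. So we get a new circuit $\pi(\gamma)$, possibly of the other colour. The depths of its squares are those of $\gamma$ decreased by one.

\paragraph{Moving the sinks}
To \emph{turn} a square of depth $0$ is to move the sink to the other side of it. This changes the colour of that square and of no other tile. The turn is \emph{safe} if the square lies on a circuit. In that case one of the graphs $\Lambda^\pm$ loses an edge lying on a cycle, and the other gains an edge. So clusters connected in $\Lambda^+$ or in $\Lambda^-$ remain connected.

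\begin{lemma}\label{turn}
Let $\gamma$ be a circuit meeting some square. There is a finite sequence of safe turns in which the last square turned lies on $\gamma$, and the earlier ones do not.
\end{lemma}

\begin{proof}
Let $j$ be the least depth of a square on $\gamma$. Push such a square $j$ times. We reach a square of depth $0$ on the circuit $\pi^j(\gamma)$, and we turn it. If $j=0$ we are done. Otherwise the turned square is not on $\gamma$, so $\gamma$ is still a circuit, and its least depth has become $j-1$.
\end{proof}

Call a state \emph{spanning} if, for both $\varepsilon$, any two clusters connected in $\Gamma^\varepsilon$ are connected in $\Lambda^\varepsilon$. Safe turns preserve this property.

\begin{prop}\label{spanning}
There is a spanning state.
\end{prop}

\begin{proof}
Take a state minimizing the total number of components of $\Lambda^+$ and $\Lambda^-$. Suppose, say, that some edge of $\Gamma^-$ leaves a component $C$ of $\Lambda^-$. Let $R\subset F$ be the union of the clusters of $C$ and of all the squares having both $-$sides on them. A square having exactly one $-$side on $R$ has colour $+$, and at least one such square exists. The boundary of $R$ runs only along these squares and along $+$clusters. So a suitable component of $\partial R$, pushed slightly out of $R$, is a circuit $\gamma$ which meets some square, and all of whose squares are edges of $\Gamma^-$ leaving $C$.

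Apply Lemma~\ref{turn} to $\gamma$. No component is ever split, and the last turn puts into $\Lambda^-$ an edge leaving $C$. The number of components has therefore dropped, a contradiction.
\end{proof}

\paragraph{Clusters are inessential}
An \emph{accidental annulus} for $S$ is an embedded annulus with one boundary curve on $\partial N$, which meets $S$ exactly in the other one, this curve being non-trivial and non-peripheral in $S$.

\begin{lemma}\label{discs}
Suppose that $F$ is $\pi_1$-injective in $M$, or that $S$ has no accidental annulus. Then every simple closed curve in a cluster bounds a disc in $F$.
\end{lemma}

\begin{proof}
We may assume that the curve $\gamma$ is a circuit without squares. Then $\gamma_j=\pi^j(\gamma)$ is defined for all $j$, and these curves leave every compact set. So for large $j$ the curve $\gamma_j$ lies in an end of $\Sigma$, and is trivial or peripheral in $\Sigma$. In particular $\gamma$ is null-homotopic in $M$, which settles the first case.

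If $\gamma$ bounds no disc in $F$, let $\gamma_j$ be the last curve that is non-trivial and non-peripheral in $\Sigma$. The vertical intervals from $\gamma_j$ to $\gamma_{j+1}$ form an annulus, which is embedded in $W$ by $(*)$. Since $\Sigma$ is $\pi_1$-injective, $\gamma_{j+1}$ is non-trivial, hence peripheral. Extend the annulus along the end of $\partial W$ cut off by $\gamma_{j+1}$, and push this part into the interior of $W$. The result is an accidental annulus.
\end{proof}

\paragraph{Two graphs on the surface}

\begin{prop}\label{frames}
Let $g\geqslant1$ and assume the conclusion of Lemma~\ref{discs}. There are a state and trivalent graphs $\Theta^+,\Theta^-\subset\Sigma$ such that:
\begin{enumerate}
\item $F\setminus\Theta^\varepsilon$ is an open disc;
\item outside the squares $\Theta^\varepsilon$ meets only tiles of colour $\varepsilon$, and it meets each square in at most one arc, joining the two adjacent face tiles of colour $\varepsilon$;
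\item exactly $2g$ squares meet both graphs, which cross once in each of them, and any other square meeting $\Theta^\varepsilon$ has colour $\varepsilon$;
\item if $g=1$ then $\Theta^+$ and $\Theta^-$ are isotopic in $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $g\geqslant1$, each cluster lies in a disc bounded by one of its boundary circles. Two such discs are nested or have disjoint interiors. Call the maximal ones \emph{regions}, and give each the colour of its cluster. Call \emph{outer} the squares lying in no region. Then $F$ is the union of the regions and the outer squares. A tree in a region, with its leaves on the boundary, can be isotoped into the cluster and off the added points. So we may draw our graphs in the regions.

Let $\Gamma_0^\varepsilon$ and $\Lambda_0^\varepsilon$ be the subgraphs of $\Gamma^\varepsilon$ and $\Lambda^\varepsilon$ formed by the regions and the outer squares. The graph $\Gamma_0^\varepsilon$ is connected, because it is a spine of the complement of the regions of colour $-\varepsilon$, which are disjoint discs. Take a spanning state. A path in $\Lambda^\varepsilon$ cannot enter a region of the other colour, and if it enters a hole of an $\varepsilon$-cluster it can leave only through that cluster. Hence $\Lambda_0^\varepsilon$ is connected too.

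Choose a maximal tree in $\Lambda_0^\varepsilon$. Its regions and squares form a disc $D^\varepsilon$. The outer squares in neither tree are bands attached to $D^\varepsilon$, and together with $D^\varepsilon$ they make up the complement of $D^{-\varepsilon}$. By an Euler characteristic count there are $2g$ of them. Let $\Theta^\varepsilon$ be a trivalent spine of this disc with bands, crossing each square at most once and with its nodes in the regions. This proves points 1 to 3.

Now let $g=1$.

\emph{Claim 1: We may assume that $\Lambda_0^-$ is a tree.}
The first Betti numbers of $\Lambda_0^+$ and $\Lambda_0^-$ add up to $2$. If both equal $1$, apply Lemma~\ref{turn} to a circuit given by the cycle of $\Lambda_0^+$, and stop as soon as an outer square is turned. The state is still spanning, and the Betti numbers are now $2$ and $0$. Exchange the names of the colours if necessary.

So the $+$regions and the outer $+$squares form a punctured torus. Choose a spine $\Theta^+$ of it as before. It is a $\theta$-graph, with edges $a,b,c$. Its complement is a hexagon with sides $a,b,c,a,b,c$ in cyclic order, and this hexagon contains $D^-$.

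Given a square on $a$ and a square on $b$, define $\Theta^-$ by joining their four $-$sides with a trivalent tree in $D^-$ and adding an arc across each of the two squares. Points 1 to 3 still hold. One cycle of $\Theta^-$ crosses only $a$, so it is parallel to $b\cup c$. Another crosses only $b$, so it is parallel to $a\cup c$. A marking is determined by its three slopes, and only two markings contain two given ones. Hence $\Theta^-$ is isotopic either to $\Theta^+$ or to the result of flipping the edge $c$ of $\Theta^+$.

\emph{Claim 2: The first alternative can be arranged.}
Suppose some edge of $\Theta^+$, say $c$, meets no square. Then $a$ and $b$ do meet squares, because regions are discs. We construct $\Theta^-$ as above and, if needed, flip $c$ inside its cluster.

Otherwise choose a square on each of $a,b,c$, and join the six $-$sides by a trivalent tree in $D^-$. This planar tree has two leaves attached to the same node, and they lie on consecutive sides of the hexagon, say $a$ and $b$. Build $\Theta^-$ from the subtree spanned by the four leaves on $a$ and $b$. Its third cycle consists of two arcs cutting off the two corners of the hexagon between $a$ and $b$. It is therefore parallel to $a\cup b$, and the two markings have the same slopes.
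\end{proof}

\section{Spines of the filled manifold}\label{spines}

\paragraph{Filling the cut manifold}
Outside a compact set $W$ consists of slabs, whose vertical intervals are oriented by the arrows. So each end of $Q$ is an annulus, and the corresponding end of $W$ is this annulus times an interval. Add a point at each end of $Q$. We get a compact simple polyhedron $\widehat Q$ with the same $n-q$ vertices.

The map $r$ extends to a map $F_+\sqcup F_-\to\widehat Q$, where $F_\pm$ are the two sides of $F$. Its mapping cylinder is $W$ with a vertical interval added at each end. Gluing $F_+$ to $F_-$ gives a closed manifold, in which the added intervals form a locally flat link transverse to $F$. The complement of this link is the interior of $N$, and the ends of $\Sigma$ are punctured meridian discs. So this manifold is $M$, and
\begin{equation}\label{product}
M\setminus\widehat Q\cong F\times(-1,1).
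\end{equation}

\paragraph{Walls}
Take $\Theta^\pm$ from Proposition~\ref{frames}, and regard $\Theta^\varepsilon$ as lying on $F_\varepsilon$. The \emph{wall} on $\Theta^\varepsilon$ is the mapping cylinder of $r|_{\Theta^\varepsilon}$.

\begin{lemma}\label{count}
Near $\widehat Q$, the union of $\widehat Q$ and the two walls is simple, and it has at most $n+10g-4$ vertices on $\widehat Q$.
\end{lemma}

\begin{proof}
Over a tile other than a square, a wall lies in the slab into which the tile points. By $(*)$ no wall enters this slab from the opposite tile. So the only new vertices there are the images of the nodes of $\Theta^+$ and $\Theta^-$, and each graph has $4g-2$ nodes.

Now consider a tetrahedron whose squares separate $01$ from $23$. By point 2 of Proposition~\ref{frames}, an arc carrying a wall towards $01$ runs from the face $023$ to the face $123$. An arc carrying a wall towards $23$ runs from $012$ to $013$. Therefore:
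\begin{itemize}
\item a wall entering a wedge crosses the triple line of $Q$ once, creating one vertex;
\item two walls entering a slab from opposite squares cross once on its middle disc, creating one vertex;
\item a single wall entering a slab creates no vertex.
\end{itemize}
So a gap contains a new vertex exactly when every square bounding it sends a wall into it. If all walls followed the arrows, this could happen only at the sink, hence at most $q$ times in all. By point 3 there are exactly $2g$ arcs whose wall goes against the arrow, and each affects only one gap. The total is at most
$$(n-q)+2(4g-2)+(q+2g)=n+10g-4.\qedhere$$
\end{proof}

\paragraph{Gluing back}

\begin{proof}[Proof of \ref{genus}]
If $F$ is not $\pi_1$-injective, then $N$ has one cusp, and we first remove accidental annuli by the standard surgery (compare~\cite{CL}). The end on $\partial N$ of such an annulus is parallel to $\partial S$. Cut $S$ along the other end, attach two copies of the annulus, and take a component. It is homotopic to an essential subsurface of $S$ of negative Euler characteristic, so it is essential. It is strict, because a finitely generated subgroup of a geometrically finite Kleinian group of infinite covolume is geometrically finite. It has the same boundary slope as $S$, and either smaller genus, or equal genus and fewer boundary curves. Since $\kappa$ is increasing, we may thus assume in all cases that Lemma~\ref{discs} applies.

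Put $S$ in the position $\Sigma$ of Proposition~\ref{spun}. Note that $q\geqslant1$, since $\Sigma$ is not a union of vertex links. If $g=0$, then $\widehat Q$ is a spine of $M$ cut along a sphere, and additivity gives $c(M)\leqslant n-q\leqslant n-1$.

If $g=1$, the walls appear in (\ref{product}) as $\Theta^-\times(-1,0]$ and $\Theta^+\times[0,1)$. The two graphs are isotopic, so we can match the walls by an isotopy near level $0$. We get a simple polyhedron with at most $n+6$ vertices. \emph{It meets $F$ in a marking, and its complement is an open ball which $F$ cuts in two.}

If $g\geqslant2$, add to $\widehat Q$ the two walls and $F\times\{0\}$. The result is simple and its complement consists of two open balls. Its vertices on $F\times\{0\}$ are the $2(4g-2)$ nodes and the $2g$ crossings of the two graphs. So it has at most $n+2(10g-4)$ vertices.
\end{proof}

\begin{proof}[Proof of \ref{links}]
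Isotope $F$ to meet the link minimally. Then $F\cap N$ is essential and meets every boundary torus. If it were a fibre or a semi-fibre, so would be $F$. Theorem~\ref{genus} now applies.
\end{proof}

\section{Torus bundles and toroidal fillings}\label{tori}

A fibre need not have a spun normal form~\cite{Wal}, so we treat fibres of genus one by a different method.

\paragraph{The tree of markings}
The markings of a torus are the nodes of the tree dual to the Farey tessellation, and its edges correspond to flips. Let $T_A$ be the torus bundle with monodromy $A\in{\rm SL}_2(\Z)$, and let $\|A\|$ be the least distance by which $A$ moves a node. We use three facts from~\cite{MP}:
\begin{itemize}
\item $c(T_A)\leqslant\max\{6,\|A\|+5\}$;
\item a flip of $\theta$ changes $c(X,\theta)$ by at most $1$;
\item the twisted $I$-bundle over the Klein bottle has complexity at most $3$ for each of the two markings that contain the fibres of both its Seifert fibrations.
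\end{itemize}

\paragraph{Non-orientable surfaces}
For $\varphi\in H^1(M;\Z_2)$, let $\|\varphi\|$ be the least value of $\sum\max\{0,-\chi(X_k)\}$ over closed surfaces $X=\bigsqcup X_k$ dual to $\varphi$. Extending work of Jaco, Rubinstein and Tillmann, Nakamura~\cite{Nak} proved the following. If a closed prime $M$ has a triangulation with $t$ tetrahedra, then
\begin{equation}\label{nak}
t\geqslant1+2\|\varphi\|,\qquad t\geqslant2+\|\varphi_1\|+\|\varphi_2\|+\|\varphi_3\|
\end{equation}
for every $\varphi$ and every subgroup $\{0,\varphi_1,\varphi_2,\varphi_3\}$ of rank $2$.

The norm estimate below follows the method of Bredon and Wood~\cite{BW}. See \cite{DW} for the exact norms of torus bundles, and \cite{JRST1} for once-punctured torus bundles.

\begin{lemma}\label{bundle}
Suppose $N$ fibres over $S^1$ with fibre $S$ of genus one, and let $T_A$ be the filling along $\partial S$. Then $\|A\|\leqslant c(N)$.
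\end{lemma}

\begin{proof}
We may assume $\|A\|\geqslant2$, so that $A$ translates a line of the tree by $\|A\|$. Let $d$ be a multiple of $6$, so that $A^d\equiv I\pmod 2$.

A minimal spine of $N$ lifts to a spine of the $d$-fold cyclic cover with $d\,c(N)$ vertices. This cover has at most $|\partial S|$ boundary tori, and the curves of $\partial S$ lift homeomorphically. Fix these curves in general position with respect to the spine, and attach a disc along one lift on each boundary torus. The number of new vertices is bounded independently of $d$. So
$$c(T_{A^d})\leqslant d\,c(N)+O(1).$$

Choose a subgroup $\{0,\varphi_1,\varphi_2,\varphi_3\}$ of $H^1(T_{A^d};\Z_2)$ restricting isomorphically to the fibre. Its non-zero elements correspond to the three classes of slopes modulo $2$, which we call \emph{parities}. Put a surface $X$ dual to $\varphi_i$ in Morse position with respect to the fibration. Each regular fibre meets $X$ in an odd number of essential curves, whose common slope has parity $i$. This slope changes only at a saddle joining the two sides of an essential curve. The old and new slopes then have intersection number $2$, and the saddle lies in a twice-punctured projective plane of $X$ with essential boundary. So $\sum\max\{0,-\chi(X_k)\}$ is at least the number of changes of slope.

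Say that a Farey edge has type $i$ if neither of its ends has parity $i$. Two slopes with intersection number $2$ are separated by exactly one Farey edge. Going once around the bundle, the slope of $X$ passes from some $s$ to $A^ds$. The edges of type $i$ crossing the axis of $A$ are linearly ordered and permuted by $A^d$, and none of them ends at $s$. So as many of them separate $s$ from $A^ds$ as there are in one period of $A^d$, and $\|\varphi_i\|$ is at least this number. Summing over $i$ and using (\ref{nak}), we get $c(T_{A^d})\geqslant d\|A\|$. Now let $d\to\infty$.
\end{proof}

\begin{lemma}\label{semi}
Suppose $S\subset N$ is a semi-fibre of genus one, and let $M=M_1\cup_FM_2$ be the filling along $\partial S$. Then $c(M_1,\theta)+c(M_2,\theta)\leqslant c(N)+5$ for some marking $\theta$ of $F$.
\end{lemma}

\begin{proof}
Each $M_i$ is the twisted $I$-bundle over the Klein bottle. Its two markings recalled above are the ends of an edge $e_i$ of the tree of $F$. If $\delta$ is the distance between $e_1$ and $e_2$, some marking gives a sum at most $6+\delta$. So we must show that $\delta\leqslant c(N)-1$, and we may assume $e_1\neq e_2$.

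The involution of $F$ given by the $I$-bundle $M_i$ acts on the tree by reversing $e_i$. The product $A$ of the two involutions is thus a translation of length $2(\delta+1)$. A double cover of $N$ fibres with fibre $S$, and its filling is $T_A$. Lemma~\ref{bundle} gives $2(\delta+1)\leqslant2c(N)$.
\end{proof}

\paragraph{End of the proofs}

\begin{proof}[Proof of \ref{main}]
Among the reducing spheres, or the incompressible tori, of $N(\alpha)$, choose one, $F$, meeting the core of the filling minimally. Since $N$ is hyperbolic, $S=F\cap N$ is an essential surface with non-empty boundary. If it is strict we apply Theorem~\ref{genus}. Otherwise, if $F$ is a sphere then $N(\alpha)$ is $S^2\times S^1$ or $\mathbb{RP}^3\#\mathbb{RP}^3$, of complexity $0$. If $F$ is a torus, we use Lemma~\ref{bundle} and the bound on $c(T_A)$, or Lemma~\ref{semi}.
\end{proof}

\begin{proof}[Proof of \ref{split}]
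Isotope the torus $F$ to meet the core minimally. Then $F\cap N$ is essential, and it is not a fibre because it separates. If it is a semi-fibre we use Lemma~\ref{semi}. If it is strict, the proof of Theorem~\ref{genus} gives a polyhedron with at most $c(N)+6$ vertices meeting $F$ in a marking $\theta$. Its two halves are admissible in the definitions of $c(M_1,\theta)$ and $c(M_2,\theta)$.
\end{proof}

\begin{proof}[Proof of \ref{bricks}]
By Theorem~\ref{split}, a separating incompressible torus would split $M$ sharply. For the last sentence, remove from the dual spine the open face dual to the edge. What remains is a simple spine of the exterior of the edge, and the vertices dual to the tetrahedra containing that edge are no longer vertices.
\end{proof}

\section{Examples}\label{examples}

\begin{proof}[Proof of \ref{sharp}]
The sister of the figure-eight knot exterior has complexity $2$. One of its fillings is a torus bundle with monodromy of trace $-3$, which has complexity $7$; see~\cite{MP}. This proves the first assertion.

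Let $N_k$ be the exterior of the twist knot with $2k+2$ crossings. It is a $\pm1/k$ filling of one cusp of the Whitehead link exterior, so attaching a layered solid torus gives $c(N_k)\leqslant k+C_0$ for a constant $C_0$. By~\cite{HT} all fillings of $N_k$ are irreducible and, up to mirror image, the knot bounds a one-sided surface of slope $p=4k$ and Euler characteristic $1-2k$ whose orientable double $S$ is essential. The genus of $S$ is $g=2k-1$. It is not a fibre because it separates, and it is not a semi-fibre because $H^1(N_k;\Z_2)$ has rank one.

Put $M=N_k(p)$, and let $\varphi$ generate $H^1(M;\Z_2)$. By the surgery formula of~\cite{NW2}, the Heegaard Floer correction terms of $M$ are
$$d(M,i)=\frac{(2i-p)^2-p}{4p}-2V_{\min\{i,p-i\}},\qquad 0\leqslant i<p.$$
Since the knot has genus one, $V_0\leqslant1$ and $V_j=0$ for $j\geqslant1$. By \cite[Theorem~1.1]{NW1}, a connected surface dual to $\varphi$ has non-orientable genus at least
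$$2\big(d(M,0)-d(M,p/2)\big)\geqslant p/2-4.$$
Every surface dual to $\varphi$ has a component dual to $\varphi$, so $\|\varphi\|\geqslant p/2-6$. Now (\ref{nak}) gives $c(M)\geqslant4k-11$, and therefore
$$c(M)-c(N_k)\geqslant3k-11-C_0\geqslant\tfrac32g-11-C_0.\qedhere$$
\end{proof}

\end{document}
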